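\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tn}{\mathbb{T}^N}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\Hh}{\overline{H}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\ep}{\epsilon}
\newcommand{\Rm}{\medskip\noindent\textbf{Remark:}\ }

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\begin{document}

\title{The Mather measure of almost every potential and a quantitative
Large Deviation Principle for the Entropy Penalized Method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
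We obtain algebraic rates of convergence in Aubry-Mather theory for almost every
potential, in any dimension and with no hypothesis on the minimizing dynamics.
Let $L_0(x,v)$ be a Tonelli Lagrangian on the torus $\tn$, let $r\geq2$, and put
$L=L_0+V$, where $V$ belongs to a prevalent subset of $C^r(\tn)$.

When $L_0$ is uniformly convex in $v$ and has bounded second derivatives, we show that
the entropy penalized Mather measures $\mu_{\ep,h}$ converge at the rate
$\sqrt{\ep+h}$ on smooth functions of $x$, and that they satisfy a large deviation
principle with an algebraic error term. An explicit level set of their density converges
to the Mather set, in the Hausdorff distance, at an algebraic rate.

The last section, which applies to every Tonelli Lagrangian on the torus, contains the
dynamical results behind these estimates. For almost every $V$ the action grows
quadratically around the Mather measure, the Lax-Oleinik semigroup converges at an
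algebraic rate, and the Peierls barrier satisfies a \L ojasiewicz inequality. Moreover,
the Aubry set is minimal with polynomial recurrence, and it is H\"older stable under
uniformly small perturbations of the Lagrangian.
\end{abstract}

\section{Introduction}

Mather measures and weak KAM solutions can be reached by several limiting procedures,
such as long time, small viscosity and low temperature (see \cite{Fa2}, \cite{A},
\cite{AIPS}, \cite{GV}). The general convergence theorems rest on compactness and say
nothing about the speed. This paper supplies algebraic rates for almost every potential.
Our starting point is the entropy penalized method.

Call a probability $\nu$ on $\tn\times\rn$ \emph{closed} if $\int|v|\,d\nu<\infty$ and
$\int Df(x)\cdot v\,d\nu=0$ for all $f\in C^1(\tn)$. The Mather measures of $L$
(see \cite{Mat}, \cite{Man}, \cite{FS}) are the closed measures that attain
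\[
\Hh=\Hh(L)=\min_{\nu\ \mathrm{closed}}\int L\,d\nu .
\]
The projection to $\tn$ of the closure of the union of their supports is the Mather set
$\Mm$. We write $\Ee(\nu)=\int L\,d\nu-\Hh$ for the excess action of a closed measure.

Gomes and Valdinoci \cite{GV} approximate this problem by
\begin{equation}\label{pen}
\Hh_{\ep,h}=\min\Big\{\int L\,d\mu+\ep S[\mu]\Big\},\qquad
S[\mu]=\int\mu(x,v)\ln\frac{\mu(x,v)}{\int\mu(x,w)\,dw}\,dx\,dv .
\end{equation}
Here the minimum is over probability densities with
$\int(f(x+hv)-f(x))\,d\mu=0$ for all $f\in C(\tn)$. Let $\mu_{\ep,h}$ be the minimizer and
$\theta_{\ep,h}(x)$ its marginal density.

Gomes, Lopes and Mohr \cite{GLM} asked how accurate this approximation is, with the aim
of locating the support of the Mather measure. They proved large deviation bounds
when the Mather measure is unique and its support is the Aubry set, a generic situation
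by \cite{Man}, \cite{CP}. Their bounds are limits without an error term. The example in
Section \ref{ldp} shows that their assumption allows the action and the deviation
function to be arbitrarily flat near the minimizer.

The rates that we know of, for this or related limits, require a description of the Aubry
set: it has to be hyperbolic \cite{IS}, or a quasi-periodic torus \cite{WY}, \cite{SZZ}.
For another variational scheme, finding a rate is posed as an open problem in \cite{TY},
in connection with the numerical approximation of the Aubry set. It was recently
shown in \cite{Gen} that the Aubry set is a hyperbolic periodic orbit for an open and
dense set of $C^2$ potentials. That theorem is not probabilistic, and it does not cover
smoother potentials, for which KAM tori have to be taken into account.

We make no assumption on the Aubry set. Fix an integer $r\geq2$ and set
\[
p=r+3N+2,\qquad \beta=\frac1{2p+2},\qquad \kappa=\frac1{2p^3},\qquad
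\delta=h+\ep\ln\frac1\ep .
\]
For almost every potential of class $C^r$ the Mather measure $\mu$ is unique. Let $\phi_0$
be the weak KAM solution and $B$ the Peierls barrier on the diagonal. In Sections
\ref{rates} and \ref{ldp} we prove the following estimates for small $\ep$ and $h$.

\medskip
(a) For every $f\in C^p(\tn)$,
\[
\Big|\int f\,d\mu_{\ep,h}-\int f\,d\mu\Big|\leq C\|f\|_{C^p}\sqrt{\ep+h}.
\]

(b) For every $x\in\tn$,
\[
\big|\ep h\ln\theta_{\ep,h}(x)+B(x)\big|\leq C\delta^{\beta}.
\]

(c) The set $\{\theta_{\ep,h}\geq\delta\}$ lies within Hausdorff distance $C\delta^\kappa$
of $\Mm$.

\medskip
(d) If $x\in\Mm$, $v$ is bounded, and $Q$ is the cube with center $(x,v)$ and radius
$\rho\geq\delta^\kappa$, then
\[
\big|\ep\ln\mu_{\ep,h}(Q)+I(x,v)\big|\leq C\rho,\qquad
I(x,v)=L(x,v)+D\phi_0(x)\cdot v-\Hh .
\]

These estimates follow from Theorem \ref{main}, our main result, which describes the
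Aubry-Mather problem itself and is proved in the last section. It gives an algebraic
rate in Fathi's convergence theorem \cite{Fa2}. It also gives a subsolution whose
strictness is bounded below by a power of the distance to $\Mm$, which is a quantitative
form of the results of \cite{FS}, \cite{Be1} and of the separating subaction of \cite{GLM}.
Finally, it shows that every ball centered on $\Mm$ has polynomially large mass. As
consequences, minimizing curves become dense in $\Mm$ at an algebraic rate, and the weak
KAM solution and the Aubry set are H\"older stable.

The proof uses the concavity of $\Hh$ in the potential, at all spatial scales
simultaneously. Several of its ingredients have earlier sources. First differentiability
of $\Hh$ gives uniqueness of the minimizing measure in \cite{Man}, \cite{Be2}, \cite{Mo}.
Second differentiability in the cohomology class is used for estimates in \cite{Go},
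\cite{MTY}. The threshold argument in Lemma \ref{line}(b) is that of the isolation lemma in
combinatorial optimization \cite{MVV}, \cite{BV}. Random perturbations on all scales
appear in ergodic optimization \cite{BZ}, \cite{HKL}, and the change of time in
Section \ref{sub2} is a familiar device in weak KAM theory.

We do not claim that the exponents are optimal. Apart from the one in (a), they
deteriorate as $r$ grows, and for $C^\infty$ potentials we obtain only a qualitative
statement. Our results do not decide Ma\~n\'e's periodicity conjecture.

\section{The entropy penalized Mather problem}

All Lagrangians are of class $C^2$ on $\tn\times\rn$. We use the following hypotheses.
\begin{enumerate}
\item Superlinearity: $L(x,v)/|v|\to\infty$ as $|v|\to\infty$, uniformly in $x$.
\item Convexity: $L_{vv}$ is positive definite.
\item Uniform bounds: $L_{vv}\geq\Gamma^{-1}$ and $\|D^2L\|\leq\Gamma$ for some $\Gamma>0$.
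\end{enumerate}
Adding a $C^2$ potential preserves each of them. Hypothesis (3) is needed only for the
penalized problem. Together with periodicity it implies that $L_x$ is bounded.

Distances $d$ are measured in the maximum norm, and $Q_\rho(x)$ is the closed cube with
center $x$ and radius $\rho$. We write $\pi_1$ for the projection to $\tn$, and
$\osc u=\max u-\min u$. For probabilities $m,m'$, let $W_1(m,m')$ be the supremum of
$\int f\,d(m-m')$ over $1$-Lipschitz functions $f$. Positive constants $c,C$ may depend on
$L$, including its potential, and may change from line to line.

The penalized problem is solved by means of the operators
\begin{align*}
\Gg[u](x)&=-\ep h\ln\int_{\rn}e^{-\frac{hL(x,v)+u(x+hv)}{\ep h}}\,dv,\\
\bar\Gg[u](x)&=-\ep h\ln\int_{\rn}e^{-\frac{hL(x-hv,v)+u(x-hv)}{\ep h}}\,dv .
\end{align*}
They are monotone and commute with constants, so they do not expand uniform distances.
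The next result is in \cite{GV} and \cite[Theorems 1--3]{GLM}.

\begin{theorem}\label{known1}
Assume (1) to (3), and let $h$ be small. There are periodic functions $\phi_{\ep,h}$ and
$\bar\phi_{\ep,h}$, semiconcave and Lipschitz uniformly in $\ep$ and $h$, with
\[
\Gg[\phi_{\ep,h}]=\phi_{\ep,h}+h\Hh_{\ep,h},\qquad
\bar\Gg[\bar\phi_{\ep,h}]=\bar\phi_{\ep,h}+h\Hh_{\ep,h}.
\]
Normalize them so that $\theta_{\ep,h}=e^{-(\phi_{\ep,h}+\bar\phi_{\ep,h})/\ep h}$ has
integral one. Then the minimizer of \eqref{pen} is
$\mu_{\ep,h}=\theta_{\ep,h}\,e^{-I_{\ep,h}/\ep}$, where
\[
I_{\ep,h}(x,v)=L(x,v)+\frac{\phi_{\ep,h}(x+hv)-\phi_{\ep,h}(x)}h-\Hh_{\ep,h},
\]
and $\theta_{\ep,h}$ is its marginal.
\end{theorem}

The action of a curve is $A(\gamma)=\int(L(\gamma,\dot\gamma)-\Hh)\,dt$. The forward and
backward Lax-Oleinik semigroups are given by the following minima over curves defined on
$[0,t]$:
\[
\Tt_tu(x)=\min_{\gamma(0)=x}\{A(\gamma)+u(\gamma(t))\},\qquad
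\bar\Tt_tu(x)=\min_{\gamma(t)=x}\{u(\gamma(0))+A(\gamma)\}.
\]
They too are monotone and commute with constants. A curve is \emph{minimizing} if it has the
least action among curves with the same endpoints and duration. We collect the facts of
weak KAM theory that will be used. Item (c) is from \cite{Be1}, and the others can be found
in \cite{Fa1}, \cite{CI}.

\begin{theorem}\label{known2}
Assume (1) and (2).

(a) The semigroups $\Tt_t$ and $\bar\Tt_t$ have semiconcave fixed points $\phi_0$ and
$\bar\phi_0$. Wherever $\phi_0$ is differentiable,
$\min_v\{L(x,v)+D\phi_0(x)\cdot v\}=\Hh$.

(b) Every curve from $x$ to $y$ satisfies $A(\gamma)\geq\phi_0(x)-\phi_0(y)$. From each point
starts a curve, defined on $[0,\infty)$ and of speed at most $C$, all of whose segments give
equality. We call it calibrated. The same holds in backward time for the inequality
$A(\gamma)\geq\bar\phi_0(y)-\bar\phi_0(x)$. Minimizing curves of duration at least one
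satisfy $|A(\gamma)|\leq C$.

(c) There is $w\in C^{1,1}(\tn)$ with $L(x,v)+Dw(x)\cdot v\geq\Hh$ everywhere. The point
$v=X(x)$ at which the left side is smallest is a Lipschitz function of $x$, and all Mather
measures are carried by the graph of $X$.

(d) If the Mather measure is unique, then $\phi_0$ and $\bar\phi_0$ are unique up to constants.
Normalized to have minimum zero, $B=\phi_0+\bar\phi_0$ is the Peierls barrier on the
diagonal. Its zero set is the projected Aubry set $\Aa$, which contains $\Mm$.
\end{theorem}

We understand ``almost every'' in the sense of prevalence \cite{HSY}.

\begin{definition}
A property holds for almost every $V\in C^r(\tn)$ if it holds on a Borel set $\mathcal O$
for which there is a compactly supported probability $\mathbb P$ on $C^r(\tn)$ with
\[
\mathbb P\{U:\ V_0+U\in\mathcal O\}=1\qquad\text{for all }V_0\in C^r(\tn).
\]
\end{definition}

\begin{theorem}\label{main}
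Let $L_0$ satisfy (1) and (2). For almost every $V\in C^r(\tn)$ the Lagrangian $L=L_0+V$ has a
unique Mather measure $\mu$, and the following statements hold.

(a) For every closed measure $\nu$ and every $f\in C^p(\tn)$,
\[
\Big|\int f\,d\nu-\int f\,d\mu\Big|\leq C\|f\|_{C^p}\,\Ee(\nu)^{1/2},\qquad
W_1(\pi_1\nu,\pi_1\mu)\leq C\,\Ee(\nu)^{1/p}.
\]

(b) For every $u\in C(\tn)$ and $t\geq1$, with $C$ independent of $u$,
\[
\osc(\Tt_tu-\phi_0)+\osc(\bar\Tt_tu-\bar\phi_0)\leq C\,t^{-1/(2p+1)}.
\]

(c) There is $w\in C^{1,1}(\tn)$ such that, for all $(x,v)$,
\[
L(x,v)+Dw(x)\cdot v-\Hh\geq c\,d(x,\Mm)^p .
\]
Moreover $B(x)\geq c\,d(x,\Mm)^{p+1}$. In particular $\Aa=\Mm$.

(d) For every $x\in\Mm$ and $0<\rho\leq1$ we have
$\pi_1\mu(Q_\rho(x))\geq c\,\rho^{p^2+2}$.
\end{theorem}

The proof is given in Section \ref{last} and does not use the penalized problem. Item (d)
passes to nearby measures in the following way.

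\begin{lemma}\label{mass}
Assume the conclusions of Theorem \ref{main}, and fix $C_0$. Let $\eta>0$ be small, and let $m$ be
a probability on $\tn$ with $W_1(m,\pi_1\mu)\leq C_0\eta^{1/p}$. Then
\[
m(Q_\rho(x))\geq c\,\rho^{p^2+2}\qquad\text{for }x\in\Mm,\quad \eta^\kappa\leq\rho\leq1 .
\]
\end{lemma}

\begin{proof}
Test with a $(2/\rho)$-Lipschitz function that lies between the indicator functions of
$Q_{\rho/2}(x)$ and $Q_\rho(x)$. This gives
$m(Q_\rho(x))\geq c\rho^{p^2+2}-2C_0\eta^{1/p}/\rho$. The ratio of the second term to the first
is at most $C\eta^{1/p-\kappa(p^2+3)}$, and the exponent is positive.
\end{proof}

\noindent\textbf{Assumption:} In the next two sections $L$ satisfies (1) to (3) and the
conclusions of Theorem \ref{main}. The parameters $\ep$ and $h$ are small, with no relation
imposed between them.

\section{Rates of convergence: the measures and the solutions}\label{rates}

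\begin{proposition}\label{value}
We have
\[
\Big|\Hh_{\ep,h}-\Hh+\frac N2\,\ep\ln\ep\Big|\leq C(\ep+h),\qquad
\int L\,d\mu_{\ep,h}\leq\Hh+C(\ep+h).
\]
\end{proposition}

\begin{proof}
Evaluation at a maximum point of $u-\phi_{\ep,h}$ shows that $\Gg[u]\geq u+ha$ implies
$\Hh_{\ep,h}\geq a$. In the same way, $\Gg[u]\leq u+ha$ implies $\Hh_{\ep,h}\leq a$.

Take $w$ and $X$ from Theorem \ref{known2}(c). By uniform convexity and the $C^{1,1}$ bound,
for small $h$,
\begin{equation}\label{lower}
L(x,v)+\frac{w(x+hv)-w(x)}h\geq\Hh-Ch+c\,|v-X(x)|^2 .
\end{equation}
A Gaussian integral gives $\Gg[w]\geq w+h(\Hh-Ch-\ep\ln(C\ep^{N/2}))$.

Next let $\phi_0$ be differentiable at $x$, and let $v_*$ attain the minimum in
Theorem \ref{known2}(a). Then $|v_*|\leq C$, and semiconcavity and (3) give
\[
L(x,v)+\frac{\phi_0(x+hv)-\phi_0(x)}h\leq\Hh+Ch+C|v-v_*|^2 .
\]
Hence $\Gg[\phi_0]\leq\phi_0+h(\Hh+Ch-\ep\ln(c\ep^{N/2}))$ almost everywhere, and so everywhere
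by continuity. This proves the first estimate.

The density $\mu_{\ep,h}$ is admissible for the problem with parameter $2\ep$. Therefore
\begin{align*}
\int L\,d\mu_{\ep,h}
&=2\Big(\int L\,d\mu_{\ep,h}+\ep S[\mu_{\ep,h}]\Big)
-\Big(\int L\,d\mu_{\ep,h}+2\ep S[\mu_{\ep,h}]\Big)\\
&\leq2\Hh_{\ep,h}-\Hh_{2\ep,h}.
\end{align*}
The terms in $\ep\ln\ep$ cancel on the right side, and the second estimate follows.
\end{proof}

\begin{theorem}\label{measures}
For every $f\in C^p(\tn)$,
\[
\Big|\int f\,d\mu_{\ep,h}-\int f\,d\mu\Big|\leq C\|f\|_{C^p}\sqrt{\ep+h}.
\]
Moreover, on the whole phase space, $W_1(\mu_{\ep,h},\mu)\leq C(\ep+h)^{1/p}$.
\end{theorem}

\begin{proof}
Integrating \eqref{lower} against $\mu_{\ep,h}$, and using the constraint in \eqref{pen} and
Proposition \ref{value}, we obtain
\begin{equation}\label{graph}
\int|v-X(x)|^2\,d\mu_{\ep,h}\leq C(\ep+h).
\end{equation}
In particular $\int|v|\,d\mu_{\ep,h}\leq C$. Define a probability $\nu$ by
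\[
\int g\,d\nu=\int\frac1h\int_0^hg(x+tv,v)\,dt\,d\mu_{\ep,h}(x,v).
\]
The constraint in \eqref{pen} says that $\nu$ is closed. We have $W_1(\nu,\mu_{\ep,h})\leq Ch$.
Since $L_x$ is bounded, Proposition \ref{value} gives $\Ee(\nu)\leq C(\ep+h)$.

Theorem \ref{main}(a) now yields the first claim, and the second for the marginals on $\tn$.
If $g(x,v)$ is $1$-Lipschitz, replacing it by the $C$-Lipschitz function $g(x,X(x))$ does not
change its $\mu$-integral. By \eqref{graph}, it changes its $\mu_{\ep,h}$-integral by at most
$C\sqrt{\ep+h}$. This completes the proof.
\end{proof}

To treat the solutions we compare one step of the scheme with the semigroup.

\begin{proposition}\label{consist}
If $u$ is $K$-Lipschitz, then, with $C$ depending on $K$,
\[
\|\Gg[u]-\Tt_hu-h\Hh\|_\infty+\|\bar\Gg[u]-\bar\Tt_hu-h\Hh\|_\infty\leq Ch\delta .
\]
\end{proposition}

\begin{proof}
Fix $x$, and put $g(v)=L(x,v)+(u(x+hv)-u(x))/h$ and $m=\min g$. Uniformly in $x$ and $h$, the
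function $g$ is Lipschitz on bounded sets, $g(0)\leq C$, and $g(v)\geq c|v|^2-C$. It follows that
\[
c\,\ep^N\leq\int e^{-(g-m)/\ep}\,dv\leq C,
\]
and so $|\Gg[u](x)-u(x)-hm|\leq Ch\ep\ln(1/\ep)$.

The straight segment whose velocity minimizes $g$ gives
$\Tt_hu(x)+h\Hh\leq u(x)+hm+Ch^2$. Conversely, let $\gamma$ be optimal for $\Tt_hu(x)$.
Comparison with the constant curve gives $\int_0^h|\dot\gamma|\,dt\leq Ch$. If $v$ is the mean
velocity of $\gamma$, then by Jensen's inequality
\[
\int_0^hL(\gamma,\dot\gamma)\,dt\geq\int_0^hL(x,\dot\gamma)\,dt-Ch^2\geq hL(x,v)-Ch^2 .
\]
Thus $|\Tt_hu(x)+h\Hh-u(x)-hm|\leq Ch^2$. The backward operator is handled in the same way,
using $|L(x-hv,v)-L(x,v)|\leq Ch|v|$.
\end{proof}

\begin{theorem}\label{solutions}
We have
\[
\osc(\phi_{\ep,h}-\phi_0)+\osc(\bar\phi_{\ep,h}-\bar\phi_0)\leq C\delta^\beta .
\]
Also $\osc(\Gg^n[0]-\phi_0)\leq C\delta^\beta$ for $n=\lceil\delta^{\beta-1}/h\rceil$.
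\end{theorem}

\begin{proof}
Put $t=nh$. Both $t\delta$ and $t^{-1/(2p+1)}$ are comparable to $\delta^\beta$. By
Theorem \ref{known1} and Propositions \ref{value} and \ref{consist},
\[
\|\Tt_h\phi_{\ep,h}-\phi_{\ep,h}\|_\infty\leq Ch\delta .
\]
Iterating, $\|\Tt_t\phi_{\ep,h}-\phi_{\ep,h}\|_\infty\leq Ct\delta$, and Theorem \ref{main}(b) gives
the estimate for $\phi_{\ep,h}$. The one for $\bar\phi_{\ep,h}$ is obtained likewise.

The functions $\Tt_s0$, $s\geq0$, are uniformly Lipschitz \cite{Fa1}. Applying
Proposition \ref{consist} to them $n$ times gives
$\|\Gg^n[0]-\Tt_t0-t\Hh\|_\infty\leq Ct\delta$. We conclude again by Theorem \ref{main}(b).
\end{proof}

\Rm The iterates of $\Gg$ converge exponentially for fixed $\ep$ and $h$ \cite{GL}, at a
rate that depends on these parameters. The last assertion shows that polynomially many
iterations suffice to reach the accuracy $C\delta^\beta$.

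\section{A large deviation principle with an error term: $\ep,h\to0$}\label{ldp}

We begin with deviations in the position, which have the scale $\ep h$.

\begin{theorem}\label{ldp1}
For every $x\in\tn$,
\[
\big|\ep h\ln\theta_{\ep,h}(x)+B(x)\big|\leq C\delta^\beta .
\]
\end{theorem}

\begin{proof}
Let $b=\phi_{\ep,h}+\bar\phi_{\ep,h}=-\ep h\ln\theta_{\ep,h}$. By Theorem \ref{solutions},
$\osc(b-B)\leq C\delta^\beta$. Since $b$ is uniformly Lipschitz and $\int e^{-b/\ep h}dx=1$,
\[
c\,(\ep h)^Ne^{-\min b/\ep h}\leq1\leq e^{-\min b/\ep h}.
\]
Hence $|\min b|\leq C\ep h\ln(1/\ep h)\leq C\delta$. As $\min B=0$, the claim follows.
\end{proof}

The next theorem locates the support of the Mather measure.

\begin{theorem}\label{locate}
The Hausdorff distance between $\{x:\theta_{\ep,h}(x)\geq\delta\}$ and $\Mm$ is at most
$C\delta^\kappa$.
\end{theorem}

\begin{proof}
If $\theta_{\ep,h}(x)\geq\delta$, then Theorem \ref{ldp1} gives
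$B(x)\leq C\delta^\beta+\ep h\ln(1/\delta)\leq C\delta^\beta$. By Theorem \ref{main}(c),
\[
d(x,\Mm)\leq C\delta^{\beta/(p+1)}\leq C\delta^\kappa .
\]
Now let $x\in\Mm$ and $\rho=\delta^\kappa$. By Theorem \ref{measures} and Lemma \ref{mass}, the
integral of $\theta_{\ep,h}$ over $Q_\rho(x)$ is at least $c\rho^{p^2+2}>\delta$. The cube has
volume at most one, so it contains a point at which $\theta_{\ep,h}>\delta$.
\end{proof}

Deviations in the velocity have the scale $\ep$. The functions $\phi_0$ and $\bar\phi_0$ are
semiconcave, and their sum is nonnegative and vanishes on $\Mm$. Therefore $\phi_0$ is
differentiable at each $x_0\in\Mm$, and
\begin{equation}\label{taylor}
|\phi_0(y)-\phi_0(x_0)-D\phi_0(x_0)\cdot(y-x_0)|\leq C|y-x_0|^2 .
\end{equation}
Set $I(x,v)=L(x,v)+D\phi_0(x)\cdot v-\Hh$ for $x\in\Mm$, and $I(x,v)=\infty$ for $x\notin\Mm$.

\begin{theorem}\label{ldp2}
Let $x_0\in\Mm$, $|v_0|\leq R$ and $\delta^\kappa\leq\rho\leq1$. Then, with $C$ depending on $R$,
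\[
\big|\ep\ln\mu_{\ep,h}\big(Q_\rho(x_0)\times Q_\rho(v_0)\big)+I(x_0,v_0)\big|\leq C\rho .
\]
\end{theorem}

\begin{proof}
Write $u=\phi_{\ep,h}$ and $P_0=D\phi_0(x_0)$. By Theorem \ref{solutions},
$\osc(u-\phi_0)\leq C\rho^2$. Let $P$ be a supergradient of $u$ at a point $y$ with
$|y-x_0|\leq(R+2)\rho$. For each unit vector $e$, \eqref{taylor} and the uniform semiconcavity
of $u$ give
\[
\rho\,P_0\cdot e-C\rho^2\leq u(y+\rho e)-u(y)\leq\rho\,P\cdot e+C\rho^2 .
\]
Thus $|P-P_0|\leq C\rho$. Since $h\leq\rho$, this applies at all points of the segment from $x$ to
$x+hv$ whenever $(x,v)\in Q_\rho(x_0)\times Q_\rho(v_0)$. Integrating along the segment and using
Proposition \ref{value}, we find
\[
|I_{\ep,h}(x,v)-I(x_0,v_0)|\leq C\rho
\]
on this product of cubes. By Theorem \ref{measures} and Lemma \ref{mass}, the integral of
$\theta_{\ep,h}(x)$ over the product lies between $c\rho^{p^2+2+N}$ and $C$. It remains to insert
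these bounds in $\mu_{\ep,h}=\theta_{\ep,h}e^{-I_{\ep,h}/\ep}$ and to note that
$\ep\ln(1/\rho)\leq\ep\ln(1/\ep)\leq\rho$.
\end{proof}

\Rm If $x\notin\Mm$, Theorem \ref{ldp1} shows that $\ep\ln\theta_{\ep,h}\to-\infty$ uniformly near
$x$. So, as $\ep,h\to0$, the two theorems give the large deviation upper bound for compact
sets and the lower bound for open sets, with the same deviation function $I$.

\medskip
\noindent\textbf{Example.} Some potentials must be excluded from Theorem \ref{main}, even among
those that satisfy the assumption of \cite{GLM}. Take $L=\frac12|v|^2+U(x)$, where $U\geq0$ is
smooth, vanishes only at $0$, and is flat there. The only Mather measure is the Dirac mass at
$(0,0)$. The barrier $B(x)$ is twice the distance from $x$ to $0$ for the length element
$\sqrt{2U}\,|dx|$, so $\Aa=\Mm=\{0\}$. However, $B$ vanishes to infinite order at $0$, and the Dirac
mass at $(x,0)$ is a closed measure with excess $U(x)$. Thus items (a) and (c) of
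Theorem \ref{main} fail for every exponent.

\section{The Aubry-Mather problem for almost every potential}\label{last}

In this section we assume only (1) and (2), and we prove Theorem \ref{main}.

\subsection{Quadratic growth of the action}

For $\psi\in C^2(\tn)$ with $|\psi|\leq1$, put $F_\psi(t)=\Hh(L+t\psi)$. This is a minimum of affine
functions of $t$, so it is concave and $1$-Lipschitz. For every closed measure $\nu$,
\begin{equation}\label{test}
F_\psi(t)\leq F_\psi(0)+\Ee(\nu)+t\int\psi\,d\nu .
\end{equation}

\begin{lemma}\label{line}
Let $F:\mathbb R\to\mathbb R$ be concave and $1$-Lipschitz.

(a) For $M>0$, the set of $t$ such that $2F(t)-F(t+s)-F(t-s)>Ms^2$ for some $s$ has Lebesgue
measure at most $C/M$, where $C$ is an absolute constant.

(b) For $s>0$ and $b\in\mathbb R$, the set of $t$ such that
\[
F(t)-F(t-s)>bs\geq F(t+s)-F(t)
\]
has Lebesgue measure at most $s$.
\end{lemma}

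\begin{proof}
(a) The positive measure $\lambda=-F''$ has mass at most $2$, and for $s>0$
\[
2F(t)-F(t+s)-F(t-s)\leq s\,\lambda((t-s,t+s)).
\]
Apply the Hardy-Littlewood maximal inequality to $\lambda$.

(b) The function $D(t)=F(t)-F(t-s)$ is nonincreasing, and the condition reads
$D(t)>bs\geq D(t+s)$. Two points that satisfy it are less than $s$ apart.
\end{proof}

We apply the lemma in two families of directions. The first consists of the functions
$\cos(2\pi k\cdot x)$ and $\sin(2\pi k\cdot x)$, with $k\in\mathbb Z^N\setminus\{0\}$.

For the second, fix a smooth $\varphi:\rn\to[0,1]$ that equals $1$ on $[-1,1]^N$ and is supported in
$(-2,2)^N$. For $n\geq2$ let
\[
\rho_n=2^{-n},\qquad s_n=\rho_n^{\,r+N+2},\qquad Z_n=\rho_n\mathbb Z^N/\mathbb Z^N .
\]
For $z\in Z_n$, let $\varphi_{n,z}$ be the function $\varphi((x-z)/\rho_n)$, regarded on the torus.
Every $x\in\tn$ has a point $z\in Z_n$ with
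\begin{equation}\label{cell}
\varphi_{n,z}=1\ \text{ on }Q_{\rho_n/2}(x),\qquad\supp\varphi_{n,z}\subset Q_{5\rho_n/2}(x).
\end{equation}

\begin{definition}
A potential $V\in C^r(\tn)$ is \emph{regular} if $L=L_0+V$ has the following two properties.

(R1) There is $\Lambda$ such that, for all $k\neq0$, both trigonometric functions $\psi$ of
frequency $k$, and all $s$,
\[
2F_\psi(0)-F_\psi(s)-F_\psi(-s)\leq\Lambda|k|^{r+2N+2}s^2 .
\]

(R2) There is $n_0\geq2$ such that, for all $n\geq n_0$, all $\psi=\varphi_{n,z}$, and both
$b=0$ and $b=\rho_n^{\,p^2+2}$,
\[
F_\psi(0)-F_\psi(-s_n)>bs_n\quad\Longrightarrow\quad F_\psi(s_n)-F_\psi(0)>bs_n .
\]
\end{definition}

\begin{proposition}\label{typical}
Almost every $V\in C^r(\tn)$ is regular.
\end{proposition}

\begin{proof}
The regular potentials form a Borel set, because $\Hh(L_0+V)$ is continuous in $V$. Let
$\mathbb P$ be the law of
\begin{align*}
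U={}&\sum_{k\neq0}|k|^{-r-N-1}\big(\xi_k\cos(2\pi k\cdot x)+\xi_k'\sin(2\pi k\cdot x)\big)\\
&+\sum_{n\geq2}\rho_n^{\,r+1}\sum_{z\in Z_n}\xi_{n,z}\,\varphi_{n,z},
\end{align*}
where the coefficients are independent and uniform in $[0,1]$. The supports of the functions
$\varphi_{n,z}$ of a given level have bounded overlap, so that level contributes at most $C\rho_n$
to the $C^r$ norm. The series therefore converges in $C^r$, uniformly in the coefficients, and
$\mathbb P$ has compact support.

Fix $V_0$, take $V=V_0+U$, and condition on all coefficients but one. By Lemma \ref{line}(a),
the inequality in (R1) fails for a given $\Lambda$ and $\psi$ with probability at most
\[
\frac{C\,|k|^{r+N+1}}{\Lambda|k|^{r+2N+2}}=\frac C\Lambda\,|k|^{-N-1}.
\]
The sum over $k$ is at most $C/\Lambda$, so (R1) holds almost surely.

By Lemma \ref{line}(b), each implication in (R2) fails with probability at most
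$s_n/\rho_n^{\,r+1}=\rho_n^{\,N+1}$. There are $2\rho_n^{-N}$ implications at level $n$. Since
$\sum\rho_n<\infty$, the Borel-Cantelli lemma gives (R2) almost surely.
\end{proof}

\noindent\textbf{Assumption:} From here on $V$ is regular and $L=L_0+V$.

\begin{proof}[Proof of uniqueness and of Theorem \ref{main}(a)]
Let $\mu$ be any Mather measure and $\nu$ a closed measure of finite action. Take a trigonometric
function $\psi$ of frequency $k$, and put $M=\Lambda|k|^{r+2N+2}$. By (R1), and by \eqref{test}
applied to $\mu$ with $t=-s$,
\[
F_\psi(s)\geq F_\psi(0)+s\int\psi\,d\mu-Ms^2 .
\]
Comparing this with \eqref{test} for $\nu$, we get
\[
Ms^2+s\int\psi\,d(\nu-\mu)+\Ee(\nu)\geq0\qquad\text{for all real }s .
\]
The discriminant is nonpositive, and therefore
\begin{equation}\label{fourier}
\Big|\int e^{2\pi ik\cdot x}\,d(\nu-\mu)\Big|\leq C|k|^{r/2+N+1}\,\Ee(\nu)^{1/2}.
\end{equation}
In particular all Mather measures have the same projection. By Theorem \ref{known2}(c) they
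coincide.

For $f\in C^p$, the Cauchy-Schwarz inequality gives
$\sum|\hat f(k)||k|^{r/2+N+1}\leq C\|f\|_{C^p}$. This proves the first inequality in (a).

Now let $f$ be $1$-Lipschitz and $R\geq1$. A smooth cutoff of its Fourier series to $|k|\leq R$
changes $f$ by at most $C/R$. Also $\sum|k|^2|\hat f(k)|^2\leq C$, so
\[
\sum_{0<|k|\leq R}|\hat f(k)||k|^{r/2+N+1}\leq CR^{(r+3N)/2}=CR^{p/2-1}.
\]
Hence $W_1(\pi_1\nu,\pi_1\mu)\leq C(R^{-1}+R^{p/2-1}\Ee(\nu)^{1/2})$. If $0<\Ee(\nu)\leq1$, take
$R=\Ee(\nu)^{-1/p}$. The other cases are immediate.
\end{proof}

\subsection{Convergence of the Lax-Oleinik semigroup}\label{sub2}

A closed curve $\gamma$ of duration $\ell$ defines a closed measure, namely the time average along
$(\gamma,\dot\gamma)$, whose excess is $A(\gamma)/\ell$. For any curve $\gamma$, let $m_\gamma$ be the
time average of its position.

\begin{lemma}\label{meet}
A minimizing curve $\gamma$ of duration $T\geq1$ satisfies
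\[
W_1(m_\gamma,\pi_1\mu)\leq CT^{-1/p}.
\]
Any two such curves contain points that are at most $CT^{-1/p}$ apart.
\end{lemma}

\begin{proof}
Close $\gamma$ with a straight segment of duration one. By Theorem \ref{known2}(b), the resulting
closed measure has excess at most $C/T$. Its projection is within $C/T$ of $m_\gamma$, so
Theorem \ref{main}(a) gives the first claim. For two curves $\gamma,\gamma'$ we then have
$W_1(m_\gamma,m_{\gamma'})\leq CT^{-1/p}$. Test this inequality with the distance to the image of
$\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
By Theorem \ref{known2}(b), $\osc\Tt_tu\leq C$ for $t\geq1$, so we may suppose that $t$ is large. Put
$T=t^{p/(2p+1)}$ and fix $x,x'\in\tn$. Let $\gamma$ be a calibrated curve starting at $x$, and let
$\gamma'$ be optimal for $\Tt_tu(x')$. By Lemma \ref{meet} there are $s,s'\in[t/2,t/2+T]$ such that
$y=\gamma(s)$ and $y'=\gamma'(s')$ are at distance $\ell\leq CT^{-1/p}$.

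We first adjust the duration of $\gamma|_{[0,s]}$. If this curve is traversed in time $\lambda s$, its
action is
\[
a(\lambda)=\int_0^s\lambda\big(L(\gamma,\dot\gamma/\lambda)-\Hh\big)\,d\tau .
\]
We have $a(\lambda)\geq\phi_0(x)-\phi_0(y)=a(1)$, so $a'(1)=0$. The speed of $\gamma$ is bounded, so
$|a''|\leq Ct$ on $[1/2,2]$. Choose $\lambda$ with $\lambda s=s'-\ell$. Then $|\lambda-1|\leq CT/t$ and
\[
a(\lambda)\leq\phi_0(x)-\phi_0(y)+CT^2/t .
\]
Follow this curve from $x$ to $y$, go to $y'$ at unit speed, and continue along $\gamma'|_{[s',t]}$. The
total duration is $t$. Therefore
\[
\Tt_tu(x)\leq\phi_0(x)-\phi_0(y)+CT^2/t+C\ell+\Tt_tu(x')-A(\gamma'|_{[0,s']}).
\]
Since $A(\gamma'|_{[0,s']})\geq\phi_0(x')-\phi_0(y')$ and $\phi_0$ is Lipschitz,
\[
(\Tt_tu-\phi_0)(x)-(\Tt_tu-\phi_0)(x')\leq C\big(T^2/t+T^{-1/p}\big)\leq Ct^{-1/(2p+1)}.
\]
The argument for $\bar\Tt_t$ is the same, with time reversed.
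\end{proof}

\begin{corollary}\label{stable}
If $u\in C(\tn)$ and $\osc(\Tt_1u-u)\leq\eta\leq1$, then $\osc(u-\phi_0)\leq C\eta^\beta$. The same
holds for $\bar\Tt_1$ and $\bar\phi_0$.
\end{corollary}

\begin{proof}
For each integer $n\geq1$ we have $\osc(\Tt_nu-u)\leq n\eta$. Use Theorem \ref{main}(b) with
$t=n=\lceil\eta^{\beta-1}\rceil$.
\end{proof}

\subsection{A separating subsolution and the minimality of the Aubry set}

By definition, the barrier is approached by loops of unbounded duration. The next lemma shows
that loops of polynomial duration suffice. This is what makes (R2) applicable on the Mather set.

\begin{lemma}\label{loop}
For every $x\in\tn$ and $T\geq1$ there is a closed curve $\gamma$ that starts at $x$, has duration
between $1$ and $CT$ and speed at most $C$, and satisfies
\[
A(\gamma)\leq B(x)+CT^{-1/p}.
\]
\end{lemma}

\begin{proof}
Let $\gamma^+$ be calibrated by $\phi_0$ and start at $x$. Let $\gamma^-$ be calibrated by $\bar\phi_0$ and
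end at $x$ at time zero. By Lemma \ref{meet} there are $s,s'\in[1,T+1]$ such that
$y=\gamma^+(s)$ and $y'=\gamma^-(-s')$ are at distance $\ell\leq CT^{-1/p}$. Follow $\gamma^+$ to $y$, go to
$y'$ at unit speed, and return along $\gamma^-$. The action is at most
\[
\phi_0(x)-\phi_0(y)+C\ell+\bar\phi_0(x)-\bar\phi_0(y')\leq B(x)-B(y)+C\ell,
\]
and $B(y)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
For $n\geq n_0$ let $Y_n$ be the set of $z\in Z_n$ with $\int\varphi_{n,z}\,d\mu=0$. Take $z\in Y_n$ and
$\psi=\varphi_{n,z}$. By \eqref{test} applied to $\mu$, we have $F_\psi(s_n)\leq F_\psi(0)$. Property (R2)
with $b=0$ then forces $F_\psi(-s_n)\geq F_\psi(0)$. So \eqref{test} gives, for every closed measure $\nu$,
\[
s_n\int\varphi_{n,z}\,d\nu\leq\Ee(\nu).
\]
Define
\[
\Psi=\sum_{n\geq n_0}\rho_n^{\,p}\sum_{z\in Y_n}\varphi_{n,z}.
\]
This function is nonnegative and of class $C^2$. Since $\rho_n^{\,p-N}/s_n=\rho_n^{\,N}$,
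\begin{equation}\label{Psi}
\int\Psi\,d\nu\leq\sum_{n\geq n_0}\rho_n^{\,N}\,\Ee(\nu)\leq\Ee(\nu).
\end{equation}
Let $x\notin\Mm$, and take the smallest $n\geq n_0$ with $3\rho_n\leq d(x,\Mm)$. The point $z$ of
\eqref{cell} belongs to $Y_n$. Hence $\Psi(x)\geq\rho_n^{\,p}\geq c\,d(x,\Mm)^p$.

By \eqref{Psi}, $\Hh(L-\Psi)=\Hh(L)$. Theorem \ref{known2}(c), applied to $L-\Psi$, provides the
required function $w$.

Finally, the loop of Lemma \ref{loop} spends a time at least $c\,d(x,\Mm)$ within distance
$d(x,\Mm)/2$ of $x$. Applying \eqref{Psi} to its closed measure, we get
\[
B(x)+CT^{-1/p}\geq A(\gamma)\geq\int\Psi(\gamma)\,dt\geq c\,d(x,\Mm)^{p+1}.
\]
Let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(d)]
Let $x\in\Mm$, so that $B(x)=0$. Take $n$ large, independently of $x$, and write $\rho=\rho_n$ and
$s=s_n$. Let $\psi=\varphi_{n,z}$ be as in \eqref{cell}. Apply Lemma \ref{loop} with $T=\rho^{-p^2}$.
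Because $p\geq r+N+4$, the resulting loop satisfies
\[
A(\gamma)\leq C\rho^{\,p}\leq Cs\rho^2,\qquad\int\psi(\gamma)\,dt\geq c\rho .
\]
Let $\ell\leq CT$ be its duration. By \eqref{test} for its closed measure,
\[
F_\psi(0)-F_\psi(-s)\geq\frac{s\int\psi(\gamma)\,dt-A(\gamma)}\ell
\geq c\,s\,\rho^{\,p^2+1}>s\,\rho^{\,p^2+2}.
\]
Now (R2), followed by \eqref{test} for $\mu$, gives
\[
s\,\rho^{\,p^2+2}<F_\psi(s)-F_\psi(0)\leq s\int\psi\,d\mu\leq s\,\pi_1\mu(Q_{3\rho}(x)).
\]
This holds at all sufficiently small dyadic scales. After a change of $c$, it implies the claim for all
$0<\rho\leq1$.
\end{proof}

The proof of Theorem \ref{main} is complete. We finish with two consequences.

\begin{corollary}
For large $T$, every minimizing curve of duration $T$ passes within distance $T^{-\kappa}$ of every
point of $\Aa$. In particular the Euler-Lagrange flow on the Aubry set is minimal.
\end{corollary}

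\begin{proof}
Combine Lemma \ref{meet} with Lemma \ref{mass} for $\eta=1/T$, and recall that $\Aa=\Mm$. Orbits in the
Aubry set are minimizing, and that set is a continuous graph over $\Aa$.
\end{proof}

\begin{corollary}
Let $L'$ satisfy (1) and (2), with $\sup|L'-L|\leq\eta$ for a small $\eta$. Then its projected Aubry set
$\Aa'$ lies within Hausdorff distance $C\eta^\kappa$ of $\Aa$. The constant does not depend on $L'$.
\end{corollary}

\begin{proof}
Let $x\in\Aa'$, and let $\mathbf h'$ be the Peierls barrier of $L'$. The functions
$u=\mathbf h'(\cdot,x)$ and $\bar u=\mathbf h'(x,\cdot)$ are fixed by the forward and backward semigroups
of $L'$. Their sum is nonnegative and vanishes at $x$ (see \cite{Fa1}). At time one these semigroups
differ from those of $L$ by at most $2\eta$. By Corollary \ref{stable},
$\osc(u+\bar u-B)\leq C\eta^\beta$. Hence $B(x)\leq C\eta^\beta$, and Theorem \ref{main}(c) gives
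$d(x,\Aa)\leq C\eta^\kappa$.

Conversely, a Mather measure of $L'$ has excess at most $2\eta$ for $L$, and its projection is carried by
$\Aa'$. By Theorem \ref{main}(a) and Lemma \ref{mass}, this projection gives positive mass to
$Q_{\eta^\kappa}(x)$ for every $x\in\Aa$.
\end{proof}

\Rm For $C^\infty$ potentials, replace the amplitudes in the definition of $U$ by $e^{-|k|}$ and
$e^{-1/\rho_n}$. By Lemma \ref{line}, almost surely each trigonometric function satisfies the inequality
in (R1) with some finite constant, and each $\varphi_{n,z}$ satisfies the implication in (R2) with $b=0$
for some $s>0$. The first fact gives uniqueness of the Mather measure, as above. The second gives, for
each $x\notin\Mm$, a function $\varphi_{n,z}$ with $\varphi_{n,z}(x)=1$ and
$\Hh(L-s\varphi_{n,z})=\Hh(L)$. A subsolution for this perturbed Lagrangian is strict at $x$, so
$x\notin\Aa$. Thus the assumption of \cite{GLM} holds for almost every smooth potential.

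\end{document}
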